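# HOLOMORPHIC HOMEOMORPHISMS WITH HILBERT SPACE DOMAINS

Claude

*Autonomous unpublished manuscript*

*Holomorphic homeomorphisms are biholomorphic. Open locally proper mappings are Fredholm. Coercive local homeomorphisms of bounded type are bijective.*

## 1. Introduction

We consider a holomorphic mapping $f:U\to Y$, where $X,Y$ are infinite dimensional complex Banach spaces and $U\subseteq X$ is open and nonempty. The main case is that of Hilbert spaces.

For $U=X$, the classical global inversion theorems rest on two hypotheses on the derivative:

$$f'(x)\in \operatorname{Isom}(X;Y)\qquad\forall x\in X, \tag{1.1}$$

$$\sup_{\|x\|\le r}\|f'(x)^{-1}\|<+\infty\qquad \forall r>0. \tag{1.2}$$

For instance, a $C^1$ mapping which satisfies both is a diffeomorphism onto $Y$ as soon as it is *coercive*:

$$\|f(x)\|\to+\infty\qquad\text{as}\qquad\|x\|\to+\infty \tag{1.3}$$

(see [Plastock, 1974], and Corollary 3.3 in [Zampieri, 1992]).

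For a holomorphic local homeomorphism of $\mathbb C^n$ neither hypothesis needs checking. Condition (1.1) holds by the theorem of Clements and Osgood: an injective holomorphic mapping between open subsets of $\mathbb C^n$ has nowhere vanishing Jacobian ([Rudin, 1980], Theorem 15.1.8). Then (1.2) follows by compactness, and we are left with the theorem of [Hadamard, 1906], where coercivity gives bijectivity. These arguments depend on the determinant and on local compactness. We are going to prove that both theorems nevertheless have counterparts in Hilbert spaces.

The first result (Corollary 2.2) is the following.

> *A holomorphic homeomorphism between open subsets of Hilbert spaces has a holomorphic inverse.*

It comes from a more general one. Fredholm mappings are locally proper [Smale, 1965], and Theorem 2.1 gives a converse.

> *An open holomorphic mapping between open subsets of Hilbert spaces is locally proper if and only if its derivative is everywhere Fredholm.*

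In particular, proper open holomorphic mappings between domains are finite branched coverings (Corollary 2.3).

Section 3 deals with bijectivity. We say that $f:X\to Y$ is of *bounded type* if it is bounded on bounded sets, as every continuous polynomial is. From a covering theorem (Theorem 3.1) we obtain Corollary 3.2, which assumes nothing about the derivative.

> *A coercive holomorphic local homeomorphism of bounded type between Hilbert spaces is a biholomorphism onto $Y$.*

We prove these results whenever the pair $(X,Y)$ is *admissible*, in the following sense. There are constants $a,b>1$ and $c,C>0$, and functionals $\ell_x\in X^*$, $\xi_y\in Y^*$, such that

$$\|x+h\|^a\ge\|x\|^a+\operatorname{Re}\ell_x(h)+c\|h\|^a\qquad\forall x,h\in X, \tag{1.4}$$

$$\|y+v\|^b\le\|y\|^b+\operatorname{Re}\xi_y(v)+C\|v\|^b\qquad\forall y,v\in Y, \tag{1.5}$$

$$a<2b. \tag{1.6}$$

Formulas (1.4) and (1.5) express uniform convexity of power type $a$ and uniform smoothness of power type $b$ [Xu, 1991]. In Hilbert spaces they are identities with $a=b=2$. In $L^p$, in the Schatten class $S_p$, and in their closed subspaces, they hold with $a=\max(p,2)$ and $b=\min(p,2)$ for $1<p<\infty$ (see [Ball, Carlen & Lieb, 1994]). So we may take any of these spaces as $X=Y$ when $1<p<4$. In Section 4 we extend the results of Section 2 to every $\ell_p$, $1\le p<\infty$.

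The extension of the Clements–Osgood theorem to infinite dimension is an old question. Injectivity alone is not enough. The mapping $x\mapsto(x_1^2,x_1^3,x_2,x_3,\dots)$ of $\ell_2$ has a singular derivative at the origin, and [Suffridge, 1986] gives an injective holomorphic mapping with discontinuous inverse. The positive results that I know assume linear or metric information. Thus [Abts, 1980] treats injective mappings which are already known to be Fredholm of index zero. The case of a Lipschitz inverse is in [Dimant, García-Lirola, Guerrero-Viu & Procházka, 2026], Proposition 3.14. Theorems of Cartan type, such as that of [Carrión, Galindo & Lourenço, 2019], put conditions on the derivative of a self-map. I know of no infinite dimensional space in which continuity of the inverse had been shown to suffice.

As in [Zampieri, 1992], an auxiliary scalar function drives the proofs. Ours is

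$$k(x):=K\|f(x)\|^b-\|x\|^a,\qquad K>0. \tag{1.7}$$

We almost minimize it on the set where $f'$ degenerates, in the spirit of the maximum principle of [Omori, 1967]. On two dimensional slices that set obeys the maximum principle for singularity sets, which goes back to Hartogs and is developed in [Wermer, 1980] and [Słodkowski, 1981]. This forces the degeneracy to be finite dimensional at almost minimizing points.

Section 5 gives two examples. The first shows that Theorem 2.1 fails for $a=2b$, and also for $X=Y=L^4$. The second shows that bounded type cannot be omitted from Corollary 3.2, even in $\ell_2$.

## 2. Proving invertibility of the derivative

We write $B(x,r)$ for the open ball. A *plane* is a linear subspace of complex dimension two. The mapping $f$ is *locally proper* if every point is the center of a closed ball in $U$ on which $f$ is proper as a mapping into $Y$.

We call $A\in L(X;Y)$ *semi-Fredholm* if it has finite dimensional kernel and closed range. Equivalently, $A$ is bounded below on some closed subspace of finite codimension.

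Let $v\in X$ and $\phi\in X^*$ satisfy $\|v\|=\|\phi\|=\phi(v)=1$, and let $w\in\ker\phi$ be a unit vector. If $h=\alpha v+\beta w$, then $|\alpha|\le\|h\|$ and $|\beta|\le2\|h\|$. Hence

$$\|A|_E\|\le\|Av\|+2\|Aw\|,\qquad E:=\operatorname{span}\{v,w\}. \tag{2.1}$$

So, if $A$ is not semi-Fredholm, every closed subspace of finite codimension contains planes $E$ with $\|A|_E\|$ arbitrarily small.

Put $\sigma(A):=1/\|A^{-1}\|$ if $A$ is invertible, and $\sigma(A):=0$ otherwise. By Atkinson's theorem, $A$ is Fredholm exactly when it has an inverse modulo compact operators. Define $\sigma_e(A)$ in the same way from this inverse and its quotient norm. The Neumann series shows that $\sigma$ and $\sigma_e$ are 1-Lipschitz on $L(X;Y)$. It also shows that either inverse depends holomorphically on $A$ where it exists.

**Theorem 2.1.** *Let $(X,Y)$ be admissible, and let $f:U\to Y$ be holomorphic and open. Then $f$ is locally proper if and only if $f'(x)$ is Fredholm for every $x\in U$. In that case the index is nonnegative.*

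**Proof.** We use three facts, which are proved at the end. They do not require $f$ to be open or locally proper.

**(a)** *Let $\sigma_*$ be either $\sigma$ or $\sigma_e$. Let $E$ be a plane, $D:=\{h\in E:\|h\|\le r\}$, and $x+D\subset U$. Let $g$ be a scalar holomorphic function near $D$ with $g(0)=0$. Then there is $h\in E$ such that*

$$\|h\|=r,\qquad \operatorname{Re}g(h)\ge0,\qquad \sigma_*(f'(x+h))\le\sigma_*(f'(x)).$$

**(b)** *Let $\|f\|\le M$ on $B(x,\rho)\subseteq U$, and let $k$ be as in (1.7). There is a holomorphic function $g$ on $B(0,\rho)$, with $g(0)=0$, such that*

$$k(x+h)\le k(x)-\operatorname{Re}g(h)-\tfrac c2\|h\|^a \tag{2.2}$$

*whenever $\|h\|\le r_0$ and $\|f'(x)h\|\le\|h\|^2$. Here $r_0\in(0,\rho/2]$ depends only on $K,M,\rho$ and the spaces.*

**(c)** *If $f'(x)$ is semi-Fredholm of negative index, possibly $-\infty$, then some ball around $x$ has an image with empty interior.*

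Assume that $f$ is locally proper, and suppose that

$$W:=\{x\in U:\sigma_e(f'(x))=0\}$$

is not empty. After translations, $0\in W$ and $f(0)=0$. Choose $\rho,M$ so that $B(0,2\rho)\subseteq U$, $\|f\|\le M$ there, and $f$ is proper on the closed ball of radius $\rho$.

Let $\Sigma:=\{x:\rho/2\le\|x\|\le\rho\}$. The set $\Sigma\cap f^{-1}(0)$ is compact and does not contain $0$. So there are $\phi_1,\dots,\phi_m\in X^*$ such that $\psi:=\sum|\phi_j|$ is positive on it. By properness,

$$\inf_\Sigma\,(\|f\|^b+\psi)>0.$$

We fix $K$ so large that $k+K\psi\ge1$ on $\Sigma$, and we put $X_1:=\bigcap\ker\phi_j$.

From (b) and the remark after (2.1) we get numbers $r\in(0,\rho/2]$ and $\gamma\in(0,1)$ with the following property.

**(P)** *If $\|x\|<\rho/2$ and $f'(x)$ is not semi-Fredholm, then there are a plane $E\subset X_1$ and a holomorphic function $g$ on $B(0,\rho)$, with $g(0)=0$, such that*

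$$k(x+h)\le k(x)-\operatorname{Re}g(h)-\gamma\qquad\forall h\in E:\ \|h\|=r. \tag{2.3}$$

Indeed, it suffices to take $r=r_0$, $\gamma\le cr^a/2$, and $E$ with $\|f'(x)|_E\|\le r$.

Let $\mu$ be the infimum of $k+K\psi$ on $W\cap B(0,\rho)$. It is finite, and $\mu\le0$ because $0\in W$. Take $x$ in this set with

$$k(x)+K\psi(x)<\mu+\gamma<1.$$

Then $x\notin\Sigma$, that is, $\|x\|<\rho/2$.

Suppose that $f'(x)$ is not semi-Fredholm. Take $E$ and $g$ from (P), and apply (a) with $\sigma_e$. We obtain $h\in E$ with $\|h\|=r$, $\operatorname{Re}g(h)\ge0$, and $x+h\in W\cap B(0,\rho)$. Since $\psi(x+h)=\psi(x)$, formula (2.3) gives

$$k(x+h)+K\psi(x+h)<\mu,$$

which is impossible.

So $f'(x)$ is semi-Fredholm. As $x\in W$, its index is $-\infty$, and (c) contradicts the openness of $f$. Therefore $W$ is empty. The index is nonnegative, again by (c).

Conversely, let $f'(x_0)$ be Fredholm, with kernel of dimension $n$ and range $R$ of codimension $m$. Write $Y=R\oplus\mathbb C^m$. The Inverse Function Theorem gives holomorphic coordinates $(v,t)\in R\times\mathbb C^n$, centered at $x_0$, in which

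$$f(v,t)=f(x_0)+(v,\varphi(v,t)),\qquad \varphi(v,t)\in\mathbb C^m. \tag{2.4}$$

Such a mapping is proper on small closed neighborhoods of $x_0$. This is Smale's argument.

It remains to prove the three facts.

*Proof of (a).* Put $s:=\sigma_*(f'(x))$ and

$$S:=\{h\in D:\sigma_*(f'(x+h))\le s\}.$$

This compact set contains $0$. Fix a Hermitian product on $E$, linear in the first variable, with norm $|\cdot|$. For $\eta>0$, let $w$ maximize $\operatorname{Re}g(h)+\eta|h|^2$ on $S$. The maximum is nonnegative. So it is enough to prove that $\|w\|=r$, and then take a cluster point as $\eta\to0$.

Suppose that $\|w\|<r$, and let $Q\subset D$ be a small closed Euclidean ball centered at $w$. The holomorphic function

$$u(h):=g(h)-g(w)+2\eta\langle h-w,w\rangle$$

satisfies $\operatorname{Re}u(h)\le-\eta|h-w|^2$ on $S$. If $u$ vanishes identically on $Q$, then $S\cap Q=\{w\}$, and we replace $u$ by a nonconstant affine function vanishing at $w$. In either case $u$ is nonconstant, $u(w)=0$, and

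$$S\cap Q\cap\{\operatorname{Re}u\ge0\}=\{w\}.$$

By compactness there is $s'>s$ such that $\sigma_*(f'(x+h))\ge s'$ on $\partial Q\cap\{\operatorname{Re}u\ge0\}$.

Since $u$ is open, there are $w_j\to w$ with $\operatorname{Re}u(w_j)>0$. The analytic curve $\Gamma_j:=\{h\in Q:u(h)=u(w_j)\}$ misses $S$. Hence the inverse of $f'(x+h)$, in the sense corresponding to $\sigma_*$, is holomorphic near $\Gamma_j$. Its norm is at most $1/s'$ on $\Gamma_j\cap\partial Q$. The maximum principle on analytic curves, applied after composition with linear functionals, gives the same bound at $w_j$. By continuity $\sigma_*(f'(x+w))\ge s'$, which contradicts $w\in S$.

*Proof of (b).* By Cauchy's inequalities, the Taylor term of degree $j$ of $f$ at $x$ has norm at most $M(\|h\|/\rho)^j$. So for $\|h\|\le\rho/2$ and $\|f'(x)h\|\le\|h\|^2$ we have

$$\|f(x+h)-f(x)\|\le M_1\|h\|^2,\qquad M_1:=1+2M/\rho^2. \tag{2.5}$$

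Define

$$g(h):=\ell_x(h)-K\xi_{f(x)}\bigl(f(x+h)-f(x)\bigr).$$

Formulas (1.4), (1.5) and (2.5) give

$$k(x+h)\le k(x)-\operatorname{Re}g(h)+KCM_1^b\|h\|^{2b}-c\|h\|^a.$$

Since $a<2b$, we can choose $r_0$ with $KCM_1^br_0^{2b-a}\le c/2$.

*Proof of (c).* Put $A:=f'(x)$ and $N:=\ker A$, and let $X_0$ be a closed complement of $N$. Choose a subspace $Z\subset Y$ of dimension $\dim N+1$ which meets $A(X)$ only at $0$. The operator $(w,z)\mapsto Aw-z$ on $X_0\times Z$ is injective with closed range. So, for some $\kappa>0$,

$$\|Aw-z\|\ge\kappa(\|w\|+\|z\|).$$

Let $B$ be a ball around $x$ on which $\|f'-A\|\le\kappa$. Suppose that $x',x''\in B$ and $z:=f(x')-f(x'')\in Z$. Write $x'-x''=t+w$ with $t\in N$ and $w\in X_0$. Then

$$\kappa(\|w\|+\|z\|)\le\|Aw-z\|\le\kappa(\|t\|+\|w\|),$$

whence $\|z\|\le\|t\|$. Thus, for every $y\in Y$, the set $f(B)\cap(y+Z)$ is a Lipschitz image of a subset of $N$. It has measure zero in $y+Z$, so $y$ is not interior to $f(B)$. ∎

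The last step of the next proof is the result of [Abts, 1980], whose short argument we include.

**Corollary 2.2.** *Let $(X,Y)$ be admissible, and let $f$ be a holomorphic homeomorphism of $U$ onto an open set $V\subseteq Y$. Then $f'(x)\in\operatorname{Isom}(X;Y)$ for every $x\in U$, and $f^{-1}$ is holomorphic.*

**Proof.** A small closed ball around $x_0\in U$ is mapped into a closed ball contained in $V$. Since $f:U\to V$ is proper, it follows that $f$ is locally proper. By Theorem 2.1 we have the form (2.4) with $n\ge m$.

The mapping $\varphi(0,\cdot)$ is injective, so $n=m$. By the Clements–Osgood theorem its derivative at $0$ is invertible. Hence $f'(x_0)$ is invertible, and the holomorphic Inverse Function Theorem concludes the proof. ∎

The statement is local, so it also holds for complex manifolds modeled on $X$ and $Y$.

**Corollary 2.3.** *Let $(X,Y)$ be admissible, let $V\subseteq Y$ be open and connected, and let $f:U\to V$ be holomorphic, proper and open. Then $f$ is Fredholm of index zero. There is an integer $d\ge1$ such that every point of $V$ has $d$ preimages counted with multiplicity. Outside a closed nowhere dense subset of $V$, the mapping is a locally biholomorphic covering with $d$ sheets.*

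**Proof.** As before, we have (2.4) with $n\ge m$ at every point. Each fiber is therefore a compact complex space of finite dimension. Linear functionals separate its points, so it is finite by the maximum principle. Hence $0$ is an isolated zero of $\varphi(0,\cdot)$, and $n=m$.

Let $d(y_0)$ be the sum of the multiplicities of these zeros over the fiber of $y_0$. By properness, all preimages of points near $y_0$ lie in the corresponding finitely many small charts. By Rouché's theorem each such point has $d(y_0)$ preimages counted with multiplicity.

The critical values form a closed set. It is nowhere dense by Sard's theorem for the mappings $\varphi(v,\cdot)$. Since $d(y_0)$ is the number of preimages of every nearby regular value, $d$ is locally constant, hence constant. Over the regular values $f$ is a proper local biholomorphism, and so a covering. ∎

## 3. Proving bijectivity of local homeomorphisms

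Closed bounded sets are not compact here, so coercivity does not give the properness required by the theorem of [Banach & Mazur, 1934]. We use the function (1.7) to prove a bound of the form (1.2) instead.

**Theorem 3.1.** *Let $(X,Y)$ be admissible, let $V\subseteq Y$ be open and connected, and let $f:U\to V$ be a holomorphic local homeomorphism. Assume that every point of $V$ has a neighborhood $V'$ such that, for some $\rho>0$,*

$$\Omega:=f^{-1}(V')+B(0,\rho) \tag{3.1}$$

*is a bounded subset of $U$ on which $f$ is bounded. Then $f$ is a locally biholomorphic covering of $V$. In particular, it is a biholomorphism onto $V$ if $U$ is connected and $V$ is simply connected.*

**Proof.** By Corollary 2.2 the derivative is everywhere invertible. Fix a point of $V$. We may suppose that it is $0$, and that $V'=B(0,2\delta)\subseteq V$. The main point is to prove that

$$\|f'(x)^{-1}\|\quad\text{is bounded on}\quad f^{-1}(B(0,\delta)). \tag{3.2}$$

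Suppose that it is not. Let $M$ bound both $\|x\|$ and $\|f(x)\|$ on $\Omega$, and choose $K$ in (1.7) so that

$$K(2\delta)^b-M^a\ge K\delta^b+1. \tag{3.3}$$

For $s>0$ define

$$W_s:=\{x\in\Omega:\sigma(f'(x))\le s\},\qquad \mu(s):=\inf_{W_s}k.$$

Every $W_s$ meets $f^{-1}(B(0,\delta))$, so $-M^a\le\mu(s)\le K\delta^b$. The function $\mu$ is monotone, and therefore it has a finite limit as $s\to0+$.

Let $r:=r_0$ be given by (b) in the proof of Theorem 2.1. By Cauchy's inequalities there is $L>0$, depending only on $M$ and $\rho$, such that $\|f'\|\le L$ and $\|f''\|\le L$ on $B(x,\rho/2)$ whenever $B(x,\rho)\subseteq\Omega$. We put

$$\tau:=\min\Bigl\{r,\ \frac\rho4,\ \frac r{80L}\Bigr\},$$

and consider any $s$ with

$$0<s<\min\Bigl\{1,\ \frac c2r^a,\ \frac\tau4\Bigr\}.$$

Choose $x\in W_s$ with $k(x)<\mu(s)+s$. By (3.3) we have $f(x)\in V'$, and so $B(x,\rho)\subseteq\Omega$.

First we show that $f'(x)$ is small in one direction only. We have

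$$\|f'(x)|_E\|>r\qquad\text{for every plane }E. \tag{3.4}$$

Otherwise (b), and (a) with $\sigma_*=\sigma$, would give a point $x+h\in W_s$ with

$$k(x+h)\le k(x)-\tfrac c2r^a<\mu(s).$$

Since $x\in W_s$, there is a unit vector $v$ with $\|f'(x)v\|\le2s$. Take $\phi\in X^*$ with $\|\phi\|=\phi(v)=1$. From (2.1), (3.4) and $s<r/4$ we get

$$\|f'(x)w\|\ge\frac r4\|w\|\qquad\forall w\in\ker\phi. \tag{3.5}$$

Next we show that the degeneracy persists at the fixed distance $\tau$ from $x$. The subspace $f'(x)(\ker\phi)$ is closed and proper. Choose a unit vector $e\in Y$ at distance at least $1/2$ from it. We claim that

$$\|e-f'(x')w\|\ge\frac14\qquad\forall x'\in B(x,2\tau),\quad\forall w\in\ker\phi. \tag{3.6}$$

Indeed, $\|f'(x')-f'(x)\|\le r/40$, so (3.5) gives $\|f'(x')w\|\ge r\|w\|/8$. If (3.6) failed, we would have $\|w\|<10/r$, and then $\|e-f'(x)w\|<1/2$.

Consider the holomorphic function

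$$\lambda(x'):=\phi\bigl(f'(x')^{-1}e\bigr),\qquad x'\in B(x,2\tau).$$

The vector $w:=f'(x')^{-1}e-\lambda(x')v$ belongs to $\ker\phi$. For this vector (3.6) reads

$$|\lambda(x')|\,\|f'(x')v\|\ge\frac14 .$$

Thus $4L|\lambda|\ge1$ on $B(x,2\tau)$, and $4L|\lambda(x)|\ge L/(2s)$. The function $\zeta\mapsto\ln(4L|\lambda(x+\zeta v)|)$ is therefore harmonic and nonnegative for $|\zeta|<2\tau$. Harnack's inequality gives

$$4L|\lambda(x+\zeta v)|\ge\Bigl(\frac L{2s}\Bigr)^{1/3}\qquad\text{for }|\zeta|=\tau.$$

Since $\sigma(f'(x'))\le1/|\lambda(x')|$, we conclude that

$$x+\zeta v\in W_{s^*}\quad\text{for }|\zeta|=\tau,\qquad s^*:=4L\Bigl(\frac{2s}L\Bigr)^{1/3}. \tag{3.7}$$

Now we apply (b) on this circle, where $\|f'(x)\zeta v\|\le2s\tau\le\tau^2$. By the mean value property there is a point of the circle with $\operatorname{Re}g(\zeta v)\ge0$. Formulas (2.2) and (3.7) give

$$\mu(s^*)\le\mu(s)+s-\frac c2\tau^a.$$

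The number $\tau$ does not depend on $s$, and $s^*\to0$ as $s\to0+$. This contradicts the existence of a finite limit for $\mu$, and (3.2) is proved.

The rest is the classical continuation argument (see [Plastock, 1974]). By (3.2), a partial lift of a segment in $B(0,\delta)$ has bounded speed. So it has a limit in $X$. This limit lies in the closure of $f^{-1}(V')$, hence in $U$, and the lift can be continued.

Thus every segment in $B(0,\delta)$ lifts from every preimage of its initial point. Lifting the segments issuing from $f(x)$ gives a unique continuous section of $f$ over $B(0,\delta)$ through any given $x\in f^{-1}(B(0,\delta))$. So this ball is evenly covered, unless it misses $f(U)$. Since $V$ is connected, $f$ is a covering onto $V$. ∎

**Corollary 3.2.** *Let $(X,Y)$ be admissible, and let $f:X\to Y$ be holomorphic and of bounded type. Then $f$ is a biholomorphism onto $Y$, with inverse of bounded type, if and only if (i) it is a local homeomorphism, and (ii) it is coercive. In particular, for such mappings (1.1) and (1.3) imply (1.2).*

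**Proof.** Coercivity means that preimages of bounded sets are bounded. So (i) and (ii) allow us to apply Theorem 3.1, with any ball $V'$ and $\rho=1$, and the inverse is of bounded type. The converse is clear. Finally, (1.2) follows from Cauchy's inequalities for $f^{-1}$. ∎

**Corollary 3.3.** *Let $(X,Y)$ be admissible, and let $f$ be a holomorphic local homeomorphism of the open unit ball of $X$ into that of $Y$. If $\|f(x)\|\to1$ as $\|x\|\to1$, then $f$ is a biholomorphism between the two balls.*

**Proof.** For $t<1$ the set $f^{-1}(B(0,t))$ lies in some ball $B(0,t')$ with $t'<1$. We apply Theorem 3.1 with $\rho=1-t'$. ∎

## 4. Sequence spaces

In the proof of Theorem 2.1 we were free to choose the plane $E$ inside any closed subspace of finite codimension. In sequence spaces this freedom removes the restriction $1<p<4$.

**Theorem 4.1.** *Theorem 2.1 and Corollaries 2.2 and 2.3 hold for $X=\ell_p$ and $Y=\ell_q$ whenever*

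$$1\le p,q<\infty,\qquad p<2q. \tag{4.1}$$

*In particular, for $1\le p<\infty$, every holomorphic homeomorphism between open subsets of $\ell_p$ is biholomorphic.*

**Proof.** We take $k(x):=K\|f(x)\|^q-\|x\|^p$. Admissibility was used only to obtain property (P), so we keep the notation of that proof and verify (P).

Let $\|x\|<\rho/2$, and suppose that $f'(x)$ is not semi-Fredholm. Denote by $\Pi_n$ the projection onto the first $n$ coordinates. By (2.1) there are planes

$$E_n\subset X_1\cap\ker\Pi_n,\qquad \|f'(x)|_{E_n}\|\le1/n.$$

Let $0<r\le\min\{1,\rho/2\}$, and consider $h\in E_n$ with $\|h\|=r$. Uniformly in $h$, as $n\to\infty$,

$$\|x+h\|^p=\|x\|^p+r^p+o(1). \tag{4.2}$$

Put $y:=f(x)$ and $\Delta:=f(x+h)-f(x)$. By (2.5), $\|\Delta\|\le M_1r^2$ for large $n$. We claim that there is $\xi\in Y^*$ such that, for large $n$,

$$\|y+\Delta\|^q\le\|y\|^q+\operatorname{Re}\xi(\Delta)+C_1(r^{2q}+r^{2p}), \tag{4.3}$$

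where $C_1$ depends only on $M,\rho,p,q$.

For $q=1$ this is the triangle inequality, with $\xi=0$. For $1<q\le2$ it follows from (1.5) with $b=q$.

For $q>2$, Taylor's formula in each coordinate gives

$$\|y+\Delta\|^q\le\|y\|^q+\operatorname{Re}\xi(\Delta)+C_2\Bigl(\|\Delta\|^q+\sum_j|y_j|^{q-2}|\Delta_j|^2\Bigr),$$

with $\xi(\Delta):=q\sum_j|y_j|^{q-2}\bar y_j\Delta_j$ and $C_2$ depending only on $q$. By Hölder's inequality the last sum is at most

$$M^{q-2}\|\Pi_N\Delta\|^2+\|y-\Pi_Ny\|^{q-2}(2M)^2.$$

Fix $N$ so that the second term is at most $r^{2p}$.

For the first term we use a theorem of [Pełczyński, 1957]: continuous scalar homogeneous polynomials on $\ell_p$ of degree less than $p$ are weakly sequentially continuous. When $p>1$, bounded sequences $h_n\in E_n$ are weakly null. So the Taylor terms of $\Pi_Nf$ at $x$ of degrees $1\le j<p$, if there are any, tend to zero uniformly in $h$ as $n\to\infty$. The terms of degrees $j\ge p$ have total norm at most $2M(r/\rho)^p$. Hence $\|\Pi_N\Delta\|\le3M(r/\rho)^p$ for large $n$, and (4.3) follows.

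By (4.1) we can fix $r$, independently of $x$, so that

$$KC_1(r^{2q}+r^{2p})\le r^p/4.$$

Then (4.2) and (4.3) give (2.3), with $\gamma:=r^p/2$, $g(h):=-K\xi(f(x+h)-f(x))$, and $E:=E_n$ for $n$ large. ∎

## 5. A non-Fredholm example and a nonsurjective example

The strict inequalities (1.6) and (4.1) are needed in Theorem 2.1 and Corollary 2.3. Consider

$$S:\ell_{2q}\to\ell_q,\qquad S(x):=(x_n^2)_n. \tag{5.1}$$

Given $x$ and $y$, choose square roots $x_n'$ of $y_n$ with $|x_n'-x_n|\le|x_n'+x_n|$. Then $S(x')=y$ and

$$\|x'-x\|^2\le\|y-S(x)\|.$$

So $S$ is open and onto. It is also proper, because in these spaces the compact sets are the closed bounded sets with uniformly small tails. However, every derivative $S'(x)h=(2x_nh_n)_n$ is compact, and so it is not Fredholm.

For $q=2$ we have $a=4=2b$. Moreover, $L^4(0,1)$ is isomorphic to both $L^4\oplus\ell_4$ and $L^4\oplus\ell_2$. Thus $\mathrm{id}\times S$ gives a proper open polynomial of $L^4$ onto itself which is nowhere Fredholm. These mappings are not locally injective, so they do not decide whether (1.6) is needed in Corollary 2.2 or in Section 3.

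We turn to the hypotheses of Corollary 3.2. Holomorphy cannot be replaced by real smoothness. Indeed, [Bessaga, 1966] gives a $C^\infty$ diffeomorphism of Hilbert space onto the complement of the origin which is the identity outside a ball.

To see that bounded type is needed too, define the entire functions

$$\theta(w):=\frac{2(e^w-1)^2}{w},\qquad \chi(w):=2w-\theta(w).$$

We have $\chi(0)=\chi'(0)=0$. Index the sequences by $n\ge0$, and consider the holomorphic mapping

$$\Psi:\ell_2\to\ell_2,\qquad \Psi(z)_n:=z_n-\chi(z_{n+1}). \tag{5.2}$$

This is a biholomorphism. To check it, choose $\eta>0$ with $|\chi'(w)|\le1/2$ for $|w|\le\eta$. Given $x\in\ell_2$, take $N$ so that $(x_n)_{n\ge N}$ has norm less than $\eta/2$. By the contraction principle, the equations

$$z_n=x_n+\chi(z_{n+1}),\qquad n\ge N,$$

have a unique solution of norm at most $\eta$, and it depends holomorphically on $x$. The same recursion then determines $z_{N-1},\dots,z_0$. Any two solutions in $\ell_2$ have tails of norm at most $\eta$ for large $N$, so they coincide.

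Next, put $h_n:=z_n-2z_{n+1}$. The linear mapping $z\mapsto(z_0,h)$ is an isomorphism of $\ell_2$ onto $\mathbb C\oplus\ell_2$, since

$$z_n=2^{-n}z_0+v_n,\qquad v_n:=-\sum_{j<n}2^{j-n}h_j,\qquad \|v\|\le\|h\|. \tag{5.3}$$

Our mapping is

$$f:\ell_2\to\mathbb C\oplus\ell_2,\qquad f(x):=(e^{z_0},h),\qquad\text{where } z=\Psi^{-1}(x). \tag{5.4}$$

It is holomorphic and satisfies (1.1). It omits a hyperplane, and it takes every other value infinitely often.

Nevertheless $f$ is coercive. Suppose that $\|f(x)\|\le R$. Then $\operatorname{Re}z_0\le R$ and $\|v\|\le\|h\|\le R$. So all the numbers $z_n$ and $2^{-n}z_0$ lie in the half-plane $\operatorname{Re}w\le2R$. On this half-plane, for some constant $C_R$,

$$|\theta'(w)|\le C_R,\qquad |\theta(w)|\le C_R\min\{|w|,1/|w|\}.$$

The second bound gives $\sum_n|\theta(2^{-n}z_0)|\le4C_R$, by summing two geometric series. Since $x_n=h_n+\theta(z_{n+1})$, the first bound and (5.3) now give

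$$\|x\|\le R+C_RR+4C_R.$$

So the preimage of every bounded set is bounded, which is (1.3).
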